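# A short proof of Bachman's theorem on amalgamated Heegaard splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachman proved that when two 3-manifolds are glued along incompressible boundary components by a sufficiently complicated map, an amalgamation of unstabilized, boundary-unstabilized Heegaard splittings is unstabilized. We give a short proof under a weaker distance hypothesis. It rests on one lemma about disk complexes, proved with Sard's theorem, and one induction. It also gives his barrier theorem and his existence and uniqueness theorems for amalgamations.

## 1. Introduction

### Statements

Manifolds and surfaces are compact and orientable, and surfaces are properly embedded. Put $n(R)=-\chi(R)$. A surface is *essential* if it is connected, has nonempty boundary, is incompressible and $\partial$-incompressible, and is not a disk. We write $d$ for distance in the curve graph of a closed surface (the Farey graph for a torus).

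Throughout, $M$ is a connected irreducible 3-manifold with incompressible, possibly empty, boundary, and $F\subset M$ is a closed connected incompressible surface of positive genus. Cutting $M$ along $F$ gives a manifold $X_0$ with two copies $F_\pm$ of $F$ in its boundary.

**Definition.** Let $g\ge1$. The surface $F$ is *$g$-complicated* if no component of $X_0$ is an $I$-bundle, and there are essential surfaces $Q_\pm\subset X_0$ with boundary curves $c_\pm\subset F_\pm$ such that, in $F$,
$$d(c_-,c_+)\ \ge\ 24g+5n(Q_-)+5n(Q_+).\tag{1}$$

Bachman's "sufficiently complicated" [B3, Theorem 5.4] makes the same assumptions on $X_0$ and requires distance at least $24g(1+3n(Q))$. Here $Q$ is a union of essential surfaces meeting both $F_\pm$, of maximal Euler characteristic. Taking $Q_\pm$ to be components of $Q$ shows that his condition implies (1).

Suppose $M=M_1\cup_F M_2$. We write $H_1\circ H_2$ for the amalgamation of Heegaard splittings $H_i$ of $M_i$. Its genus is $g(H_1)+g(H_2)-g(F)$. The *type II* splitting of $F\times I$ consists of two copies of $F$ joined by a vertical tube. Amalgamating a splitting $K$ of $M_i$ with it gives the *boundary stabilization* $\beta K$ of $K$ along $F$.

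**Theorem 1** (cf. [B3, Theorems 11.1, 13.1, 12.1]). *Let $M=M_1\cup_FM_2$, with $F$ $g$-complicated.*

*(a) If $H_1,H_2$ are neither stabilized nor boundary-stabilized along $F$, and $H_1\circ H_2$ has genus at most $g$, then $H_1\circ H_2$ is unstabilized.*

*(b) In that case, if $H_1\circ H_2$ is isotopic to $K_1\circ K_2$, then $K_i$ is isotopic to $H_i$ in $M_i$.*

*(c) Every unstabilized splitting of $M$ of genus at most $g$ is an amalgamation of splittings of $M_1$ and $M_2$ that are neither stabilized nor boundary-stabilized along $F$, and possibly a type II splitting of $F\times I$.*

Part (a) is the main theorem, the higher genus analogue of Gordon's conjecture. We deduce all three parts from a classification.

A splitting $V\cup_HW$ is regarded as ordered. It coorients $H$ from $V$ to $W$, $\partial_-V$ inward, and $\partial_-W$ outward. A *pair* $(H_1,H_2)$ consists of isotopy classes of splittings of $M_1$ and $M_2$ that coorient $F$ in the same way. Its genus is that of $H_1\circ H_2$. Two pairs are *$g$-equivalent* if they are joined, through pairs of genus at most $g$, by these moves and their inverses:

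- **(S)** stabilize one entry;
- **(B)** replace $(\beta K_1,K_2)$ by $(K_1,\beta K_2)$.

**Theorem 2.** *Let $M=M_1\cup_FM_2$, with $F$ $g$-complicated. Every splitting of $M$ of genus at most $g$ is the amalgamation of a pair. Two pairs are $g$-equivalent if and only if their amalgamations have a common stabilization of genus at most $g$.*

Here and below a stabilization may add no handles, when we speak of one splitting being a stabilization of another. A surface is *topologically minimal* if its disk complex is empty or non-contractible [B2].

**Theorem 3** (cf. [B3, Theorem 5.4]). *If $F$ is $g$-complicated, separating or not, then every closed connected topologically minimal surface in $M$ of genus at most $g$ can be isotoped off $F$.*

### Previous work and what is new

Lackenby [La1], Souto [So] and Li [Li] proved that low genus splittings are amalgamations when the gluing is complicated. This gives (a) for minimal genus splittings.

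The only proof of (a) or (b) in general that I know is Bachman's. It uses three pieces of machinery:

1. topological index theory for surfaces with saddle tangencies [B2], a method recently also used by Iguchi [Ig];
2. a second index theory relative to the boundary [B3, §4];
3. sequences of generalized Heegaard splittings and their reductions [B1], later axiomatized by Johnson [Jo1].

The present proof uses none of these. The first two are replaced by Lemma 4, in which every intersection is transverse. The third is replaced by an induction on a single generalized splitting (Proposition 11). No result of [B1, B2, B3] is assumed. In addition, the bound (1) is additive in $g$ and $n(Q_\pm)$ rather than multiplicative, and Theorem 2 covers stabilized and boundary-stabilized splittings too.

Several ideas are borrowed. The overall plan, the family of isotopies that shrinks disks, and the use of $\partial$-compressions preserving topological minimality are Bachman's. Applying Sard's theorem to parallel copies of a surface is Hatcher's device [Ha]. Lemma 7 adapts Li's use of parallel arcs and annuli [Li]. The induction is modelled on Newman's diamond lemma [Ne].

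### Classical facts used

Besides standard cut-and-paste arguments, the loop theorem, and the basic properties of amalgamation recalled in §4, we use the following.

**(C1)** If essential simple curves have intersection number $i\ge1$, their distance is at most $2+2\log_2 i$ [He2, Lemma 2.1]. On a torus this follows from the Euclidean algorithm.

**(C2)** Let $Y$ be connected and irreducible, with incompressible boundary, and not an $I$-bundle. Let $\Phi$ be a component of $\partial Y$. Call a loop in $\Phi$ *annular* if it is a boundary curve of an essential singular annulus, that is, a $\pi_1$-injective one whose spanning arc is not homotopic into $\partial Y$. *If annular loops exist, then some embedded essential annulus has a boundary curve $b\subset\Phi$ off which every annular loop can be homotoped.*

Indeed, essential singular annuli can be homotoped into the characteristic submanifold $\Sigma$ [JS, Jh]. If $\Phi\not\subset\Sigma$, take a frontier annulus of $\Sigma$ meeting $\Phi$. If $\Phi\subset\Sigma$, then, as $Y$ is not an $I$-bundle, $\Phi$ lies in a Seifert piece and all annular loops are powers of the fiber. In this case take a vertical annulus over an essential arc in the base.

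**(C3)** In an irreducible manifold, homotopic closed incompressible surfaces of positive genus are isotopic, and they cobound a product if they are disjoint. If $Y$ and $\Phi$ are as in (C2) and $\Phi$ has positive genus, then a homeomorphism of $Y$ homotopic to the identity is isotopic to it, and $\pi_1\Phi\ne\pi_1Y$. See [W1, §5 and Theorem 7.1] and [He1, Chapter 10].

**(C4)** Every splitting of $S^3$ is a stabilization of the genus zero splitting [W2]. Every splitting of $F\times I$ is a stabilization of the trivial or the type II splitting [ST1]. The disk complex of a compression body is connected if it is nonempty [Mc].

## 2. The cutting lemma

Let $S$ be a surface in a 3-manifold $X$. A *meridian* is the boundary of a compressing disk for $S$. The vertices of the disk complex $\Gamma(S)$ are isotopy classes of meridians, each labelled by a side of $S$ on which it compresses. Vertices span a simplex if their curves can be made disjoint. (For a closed connected separating surface in $M$ not contained in a ball, curve and side determine the disk, so this is the complex of [B2]. Theorem 3 is trivial for surfaces in a ball.)

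The empty complex counts as non-contractible. If $a\subset S$ is a union of disjoint curves and proper arcs, $\Gamma(S|a)$ denotes the full subcomplex on the vertices that can be isotoped off $a$.

We need two cut-and-paste remarks.

**Swapping.** Let $\Delta$ be a disk whose boundary meets $S$ in nothing, in an essential curve, or in a proper arc. Suppose its interior meets $S$ transversally in circles, none of them a meridian. *Then these circles are all trivial in $S$, and $\Delta$ can be changed away from its boundary so that its interior misses $S$.* If all the circles are trivial, remove them using innermost disks of $S$. Otherwise the same procedure shows that an essential circle, innermost in $\Delta$, is a meridian.

**Realization.** *Finitely many vertices $v$ of $\Gamma(S)$ can be represented by disks $D_v$ so that adjacent vertices have disjoint disks.*

Put the curves pairwise in minimal position. In $X$ cut along $S$, span them by disks in general position with fewest triple points, and then fewest double curves. It suffices to exclude closed double curves. Among all subdisks bounded by closed double curves, take one with fewest interior triple points, and innermost among those. Say it is $E\subset D_u$, with $\partial E\subset D_v$. Its interior contains no closed double curve, and so misses $D_v$. Replace the subdisk of $D_v$ bounded by $\partial E$ with a push-off of $E$. If $\partial E$ contains a triple point, this lowers the number of triple points. If not, the interior of $E$ meets no other disk, so we lose a double curve and gain no triple point. Both are impossible.

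**Lemma 4 (cutting lemma).** *Let $S\subset X$ be topologically minimal, let $Q\subset X$ be a surface with $\partial Q$ transverse to $\partial S$, and let $\mathcal A$ be a set of isotopy classes of curves and arcs in $S$. Then some nonempty finite union of nearby parallel copies of $Q$ is isotopic, rel $\partial X$, to a surface $Q^*$ transverse to $S$ such that:*

1. *$S\cap Q^*$ contains no meridian of $S$;*
2. *$\Gamma(S|a)$ is non-contractible, where $a$ is the union of the components of $S\cap Q^*$ that belong to $\mathcal A$.*

*Proof.* Add all meridians to $\mathcal A$. Then (2) implies (1), because $\Gamma(S|a)$ is a cone if $a$ contains a meridian. So suppose that $\Gamma(S|a)$ is contractible for every $Q^*$. In particular $\Gamma(S)$ is nonempty. We show that every finite subcomplex $K$ is null-homotopic in $\Gamma(S)$, which contradicts topological minimality.

Let $K$ have $m$ vertices, realized by disks $D_v$ as above. Choose ball neighborhoods $N_v\subset\operatorname{int}X$ of the $D_v$, disjoint for adjacent vertices, and small balls $B_v\subset \operatorname{int}N_v\setminus Q$. Choose a thin product $Q\times[0,1]$ missing all the $B_v$. Let $\varphi_v^s$ be a flow supported in $N_v$ with $\varphi_v^s(D_v)\subset B_v$ for all $s\ge 1/(2m)$.

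Embed $K$ in $\mathbb R^m$ by barycentric coordinates, and let $C$ be the cone on $K$ from the origin. For $x\in C$ put
$$h_x=\prod_v\varphi_v^{x_v},\qquad Q_{x,t}=h_x^{-1}(Q\times\{t\}).$$
The factors with $x_v>0$ have disjoint supports. Hence
$$x_v\ge 1/(2m)\quad\Longrightarrow\quad D_v\cap Q_{x,t}=\emptyset\ \text{ for all }t.\tag{2}$$
Define $\iota:K\to K$ by taking $\iota(x)_v$ proportional to $\max(x_v-1/(2m),0)$. This map is linearly homotopic to the identity.

By Sard's theorem, for each $x$ some $Q_{x,t}$ is transverse to $S$. For nearby $x$ it stays transverse, and the intersection changes by isotopy. So there are a finite open cover $\{U_j\}$ of $C$ and levels $t_j$ such that $S\cap Q_{x,t_j}$ is transverse and of constant isotopy class for $x\in U_j$. Let $a_j$ be the part of it belonging to $\mathcal A$, and put $\Gamma_j=\Gamma(S|a_j)$.

Triangulate $(C,K)$ so that each closed simplex $\sigma$ lies in some $U_j$, and set
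$$\Gamma_\sigma=\bigcap_{j:\ \sigma\subset U_j}\Gamma_j .$$
For $x\in\sigma$, the union of the corresponding surfaces $Q_{x,t_j}$ is a possible $Q^*$. So $\Gamma_\sigma$ is contractible. If $\tau$ is a face of $\sigma$, then $\Gamma_\tau\subset\Gamma_\sigma$. If $\sigma\subset K$, then $\iota(\sigma)\subset\Gamma_\sigma$ by (2). We can therefore extend $\iota$ over $C$, skeleton by skeleton, mapping each $\sigma$ into $\Gamma_\sigma$. Thus $K$ is null-homotopic. ∎

## 3. The barrier theorem

In this section $X$ is irreducible with incompressible boundary, and may be disconnected.

If $S\subset X$ is topologically minimal, then *its non-disk components have boundary curves essential in $\partial X$*. Otherwise take an offending curve innermost in $\partial X$, and push the disk it bounds into $X$. Swapping gives a meridian parallel to $\partial S$, which is a cone point of $\Gamma(S)$.

A *$\partial$-compression arc* is an essential arc of $S$ along which $S$ has a $\partial$-compressing disk. Let $a$ be a nonempty union of disjoint such arcs. By innermost circle and outermost arc surgery, their disks can be chosen disjoint. Compressing along them gives a surface $S'$ homeomorphic to $S$ cut along $a$, and
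$$\Gamma(S')=\Gamma(S|a).$$
Indeed, a compressing disk whose boundary misses $a$ meets the $\partial$-compressing disks only in circles, which can be removed. Conversely, $S$ is recovered from $S'$ by attaching bands in an arbitrarily thin collar of $\partial X$, and these miss any given compressing disk.

Call $S\to S'$ a *step* if both surfaces are topologically minimal. A topologically minimal surface admitting no step is *terminal*.

**Lemma 5.** *Finitely many steps take a topologically minimal surface $S$ to a terminal surface $S'$. Let $\Phi$ be a component of $\partial X$.*

*(a) Suppose a component $R'$ of $S'$ has a boundary curve $\gamma'$ essential in $\Phi$. Then some component $R$ of $S$ has a boundary curve $\gamma$ essential in $\Phi$ with $d(\gamma,\gamma')\le4(n(R)-n(R'))$.*

*(b) If there is no such $\gamma'$, then $S$ misses some surface parallel to $\Phi$.*

*Proof.* Suppose a step cuts a component $R$ into pieces $P$, and let $s(P)\ge1$ count the copies of cutting arcs in $\partial P$. Then
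$$n(R)=\sum_P\big(n(P)+s(P)/2\big).\tag{3}$$
Every term is nonnegative, since the arcs are essential and so a disk piece has $s(P)\ge2$. It follows that each step lowers the sum of $1+2n(R)$ over the non-disk components with boundary. So the process stops.

For (a) it suffices to treat one step. Let $R'$ come from $R$. If $\gamma'$ is a curve of $\partial R$, take $\gamma=\gamma'$. Otherwise $\gamma'$ consists of at most $s(R')$ subarcs of $\partial R$, joined by arcs whose interiors miss $\partial S$. Let $\gamma\subset\partial R$ be the curve containing one of these subarcs. It is essential because $R$ is not a disk. Put $r=n(R)-n(R')$. By (3), $r\ge1$ and $i(\gamma,\gamma')\le s(R')\le2r$. So (C1) gives $d(\gamma,\gamma')\le4+2\log_2r\le4r$.

In (b), only disk components of $S'$ meet $\Phi$, and they cut off balls. The frontier of a neighborhood of $\Phi$ and these balls is parallel to $\Phi$ and misses $S'$. It also misses the thin bands that recover $S$. ∎

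**Lemma 6.** *Let $S$ be terminal and $Q$ essential. Then $Q$ can be isotoped so that it is transverse to $S$, $\partial Q$ and $\partial S$ are in minimal position, and every arc of $S\cap Q$ is essential in $Q$.*

*Proof.* Put the boundaries in minimal position, and apply Lemma 4 with $\mathcal A$ the set of $\partial$-compression arcs. Since $S$ is terminal, $a$ is empty. Replace $Q$ by one component of $Q^*$. Now $S\cap Q$ contains no meridian and no $\partial$-compression arc.

Suppose some arc is inessential in $Q$, and let $\alpha$ be an outermost one. If $\alpha$ were also inessential in $S$, then subarcs of $\partial S$ and $\partial Q$ would be homotopic rel endpoints in $X$, and hence in $\partial X$. This contradicts minimal position. So $\alpha$ is essential in $S$. Swapping, applied to the disk that $\alpha$ cuts from $Q$, shows that $\alpha$ is a $\partial$-compression arc, a contradiction. ∎

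**Lemma 7.** *Let $\Phi$ be a boundary component of a component $Y$ of $X$, where $Y$ is not an $I$-bundle. Let $\gamma\subset\Phi$ be an essential boundary curve of a component $R$ of a terminal surface. Let $c\subset\Phi$ be a boundary curve of an essential surface $Q$. Then*
$$d(\gamma,c)\le5n(R)+5n(Q)+10.$$

*Proof.* Put $w(R)=\max(1,6n(R))$. Disjoint essential arcs in $R$, oriented to start on $\gamma$, fall into at most $w(R)$ isotopy classes of oriented arcs. The same holds for $Q$ and $c$.

Suppose first that every annular loop can be homotoped off $c$. We claim that $i(\gamma,c)\le2w(R)w(Q)$.

Position $Q$ by Lemma 6. The arcs of $R\cap Q$ are essential in $Q$, so they are not homotopic into $\partial Y$, so they are essential in $R$. Each point of $\gamma\cap c$ starts such an arc. If the claim fails, two distinct points $p,q\in\gamma\cap c$ have the same intersection sign and start oriented arcs that are isotopic in both $R$ and $Q$. The two isotopies form a singular annulus. One of its boundary loops, $\ell$, runs from $p$ to $q$ along $\gamma$ and returns along $c$.

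In the universal cover of $\Phi$, a lift of $\gamma$ crosses a lift $\tilde c$ of $c$ and its translate $\ell\tilde c$ at distinct points and in the same direction. By minimal position it crosses each lift of $c$ at most once. So $\ell$ or $\ell^{-1}$ maps a half-plane bounded by $\tilde c$ properly into itself. Hence $\ell$ fixes no vertex of the tree dual to the lifts of $c$. This means that $\ell$ is nontrivial and cannot be homotoped off $c$. But then the singular annulus is essential and $\ell$ is annular, a contradiction.

The claim and (C1) give
$$d(\gamma,c)\le4+2\log_2w(R)+2\log_2w(Q).\tag{4}$$

If some annular loop cannot be homotoped off $c$, take the annulus and the curve $b$ of (C2). Apply (4) to $(\gamma,b)$ and to $(c,b)$. The second use is allowed because an essential surface is terminal. An annulus has $w=1$, so in all cases
$$d(\gamma,c)\le8+2\log_2w(R)+2\log_2w(Q).$$
Finally, $2\log_2\max(1,6n)\le5n+1$ for every integer $n\ge0$. ∎

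**Proof of Theorem 3.** Suppose the surface $H$ cannot be isotoped off $F$.

Apply Lemma 4 to $H$ and $F$, with $\mathcal A$ the set of all curves. We get a union $F^*$ of parallel copies $F_1,\dots,F_k$ of $F$, numbered in order, with $\Gamma(H|H\cap F^*)$ non-contractible. By swapping and incompressibility, a curve of $H\cap F^*$ is trivial in $H$ if and only if it is trivial in $F^*$. Remove the trivial curves by an isotopy, using irreducibility. This does not change the complex. Among all such configurations with no trivial curves, take $k$ least.

Cut $M$ along $F^*$ to get $X$, and let $S\subset X$ be the cut-open $H$. The curves of $H\cap F^*$ are nontrivial in $M$, so innermost disks in $F^*$ move off $F^*$ any compressing disk whose boundary misses $F^*$. Thus $\Gamma(S)=\Gamma(H|H\cap F^*)$, and $S$ is topologically minimal.

The manifold $X$ consists of a copy of $X_0$ and products $X_j$ between $F_j$ and $F_{j+1}$, for $1\le j<k$. Put $n_j=n(S\cap X_j)\ge0$ and $\nu=n_1+\dots+n_{k-1}$. Then $n_0+\nu\le2g-2$.

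No two adjacent products both have $n_j=0$. Otherwise $H$ meets their union in annuli, and deleting the copy of $F$ between them leaves the complex unchanged. Hence
$$k-1\le2\nu+1.$$

Take a terminal surface $S'$ as in Lemma 5. By part (b) of that lemma, $S'$ has an essential boundary curve on every copy of $F$ in $\partial X$. We now build a path from $c_-$ to $c_+$.

- *In $X_0$.* By Lemmas 7 and 5(a), $c_\pm$ is within distance $5n_0+5n(Q_\pm)+10$ of a curve of $\partial S$ on $F_\pm$.
- *In $X_j$ for $j\ge1$.* Let $\gamma'$ and $\delta'$ be essential curves of $\partial S'$ on the two ends. Apply Lemma 6 to the vertical annulus $\gamma'\times I$. One of its boundary curves misses $\partial S'$, and all arcs of intersection are spanning arcs. So there are no arcs, and $d(\gamma',\delta')\le1$. By Lemma 5(a), some curves of $H\cap F_j$ and $H\cap F_{j+1}$ are within distance $8n_j+1$.
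- *On each $F_j$.* Any two curves of $H\cap F_j$ are within distance $1$.

Adding these estimates,
$$\begin{aligned}d(c_-,c_+)-5n(Q_-)-5n(Q_+)&\le10n_0+20+8\nu+(2k-1)\\&\le12(n_0+\nu)+23\ \le\ 24g-1.\end{aligned}$$
This contradicts (1). ∎

## 4. Generalized splittings

From now on $M=M_1\cup_FM_2$ and $F$ is $g$-complicated. We allow spheres in the negative boundary of a compression body.

A *generalized splitting* $G$ of $M$ [ST2] consists of disjoint closed connected cooriented *thin* surfaces in the interior of $M$, which cut $M$ into *blocks*, and a splitting of each block by a *thick* surface. The splittings must induce the given coorientations, and the dual directed graph must have no directed cycle. We consider $G$ up to isotopy.

Build each block $V\cup_HW$ from $\partial_-V$, using 0- and 1-handles for $V$ and 2- and 3-handles for $W$. Together these give a handle decomposition of $M$. Attaching all the 0- and 1-handles first gives a splitting $|G|$ of $M$, the *amalgamation* [Sc]. It is well defined up to isotopy and can be formed in stages [La2, Proposition 3.1]. Stabilizing a thick surface adds a cancelling pair of handles, and so stabilizes $|G|$.

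We use three *operations*. In the first two, $V\cup_HW$ is a block, and $H/A$ denotes $H$ surgered along a family of disks $A$.

- **Weak reduction along $(A,B)$.** Here $A\subset V$ and $B\subset W$ are finite families of disks with boundary in $H$, all disjoint. Replace $H$ by the components of $H/A$ (thick), $H/(A\cup B)$ (thin) and $H/B$ (thick), pushed apart in this order. Empty families and inessential disks are allowed. The operation is *proper* if $A$ and $B$ each contain a compressing disk.
- **Absorption.** If $V$ or $W$ is a product between $H$ and a thin surface $T$, delete $H$ and $T$. The block becomes part of the compression body across $T$.
- **Erasure.** Delete every thin sphere, together with all surfaces in the ball it bounds. Call the result $G^\circ$.

The first two operations only reorder or regroup handles, so they preserve $|G|$. By (C4), applied to the erased balls, $|G|$ is a stabilization of $|G^\circ|$.

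If $G$ has a thin sphere, its only *reduction* is erasure. Otherwise its *reductions* are its absorptions and proper weak reductions. A *descendant* of $G$ is the result of zero or more reductions.

The *complexity* of $G$ is the list of genera of its thick surfaces, in non-increasing order. These lists are well-ordered lexicographically. Reductions lower complexity, since they delete thick surfaces or replace one by surfaces of smaller genus.

**Lemma 8.** *If an operation takes $G$ to $G'$, then $G$ and $G'$ have a common descendant.*

*Proof.* This is clear for erasure, so let the operation take place at a thick surface $H$. If $H$ lies in a ball bounded by a thin sphere, then $G'^\circ=G^\circ$. Otherwise the operation can be performed on $G^\circ$, and erasing afterwards gives $G'^\circ$. (In an absorption, $T$ is then not a sphere, since $M\neq S^3$.) So we may assume $G$ has no thin sphere.

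The operation is now a reduction, unless it is a weak reduction in which, say, $B$ has no compressing disk. Inessential disks cut off balls, and omitting them, innermost first, does not change $G'^\circ$. So assume $B=\emptyset$. Then each thick component of $H/A$ that survives in $G'^\circ$ is parallel to its thin copy. Absorbing these returns $G$. ∎

An *$F$-level* of $G$ is a thin surface isotopic to $F$.

Let $\mathbb T$ be the tree dual to the preimage of $F$ in the universal cover of $M$. Since $\pi_1F\ne\pi_1M_i$, the stabilizer of a vertex fixes no other vertex, and $\pi_1M$ fixes no vertex.

**Lemma 9.** *Suppose $G$ has no thin sphere, and each thick surface has genus at most $g$ and is topologically minimal in its block. Then $G$ has an $F$-level.*

*Proof.* Let $N=V\cup_HW$ be a block. Suppose $\partial N$ had a compressing disk in $N$. By Lemma 4 and swapping, it would have one disjoint from $H$. This is impossible, since $\partial_-V$ and $\partial_-W$ are incompressible in $V$ and $W$. So the thin surfaces are incompressible in $M$.

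By an innermost disk argument, $H$ therefore has the same disk complex in $M$ as in $N$. By Theorem 3 it is isotopic into $M_1$ or $M_2$. Since $\pi_1H$ surjects onto $\pi_1N$, the stabilizer of every lifted block fixes a vertex of $\mathbb T$.

Suppose no lifted thin surface has a stabilizer fixing an edge. Then each such stabilizer fixes exactly one vertex, which is also the only vertex fixed by the stabilizer of either adjacent block. By connectedness this vertex is the same for all lifted blocks, so $\pi_1M$ fixes it. The same conclusion holds if there is only one block. This is a contradiction.

So some thin surface $T$ lifts to an embedding in the cover of $M$ with group $\pi_1F$. That cover is homotopy equivalent to $F$, and the resulting $\pi_1$-injective map $T\to F$ is homotopic to a finite covering. Its degree is $\pm1$, because the homology class of a connected embedded surface is zero or primitive. Thus $T$ is homotopic to $F$, and (C3) applies. ∎

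Given an $F$-level, move it to $F$ by an ambient isotopy and amalgamate on each side. This gives a pair, which we call a *reading* of $G$. Its amalgamation is $|G|$.

The reading does not depend on the isotopy. To see this, let $h$ be isotopic to the identity with $h(F)=F$. It has a lift commuting with all deck transformations. This lift fixes every vertex of $\mathbb T$, since a vertex is determined by its stabilizer. So $h$ preserves $M_i$ and induces an inner automorphism of $\pi_1M_i$. As $M_i$ is aspherical, $h|M_i$ is homotopic to the identity, and so isotopic to it by (C3).

Call $G$ *small* if $|G|$ and all its thick surfaces have genus at most $g$. Operations preserve smallness.

**Lemma 10.** *If $G$ is small and has an $F$-level, then so does every descendant, and all readings of all descendants are $g$-equivalent.*

*Proof.* Two $F$-levels of $G$ cobound a product, whose blocks amalgamate to a splitting $J$ of $F\times I$. The two readings have the form $(K_1\circ J,K_2)$ and $(K_1,J\circ K_2)$. By (C4) we can destabilize $J$ until it is trivial or of type II, move it across $F$ (by (B) in the second case), and stabilize again. So the readings are $g$-equivalent.

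A reduction that keeps an $F$-level changes its reading only by destabilizations. The only reduction that deletes an $F$-level $T$ is absorption across $T$. The absorbed block is then a compression body with incompressible positive boundary $T$, so it is a product. Its other end is not in $\partial M$, since neither $M_i$ is a product. That end is an $F$-level which is kept. ∎

## 5. The induction

For small $G$, let $I(G)$ be the set of $g$-equivalence classes of readings of descendants of $G$.

**Proposition 11.** *$I(G)$ has exactly one element.*

*Proof.* We use induction on complexity. By Lemma 8 and the inductive hypothesis:

> $(*)$ Two small generalized splittings of lower complexity than $G$ have the same $I$ if they differ by an operation.

If $G$ has an $F$-level, Lemma 10 applies. Otherwise $I(G)$ is the union of the singletons $I(G')$ over all reductions $G\to G'$. We must show that a reduction exists and that all reductions give the same $I(G')$.

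This is clear if $G$ has a thin sphere. If it has none, Lemma 9 gives a block $V\cup_HW$ in which $\Gamma=\Gamma(H)$ is contractible.

**Step 1: there is a reduction at $H$, and all reductions at $H$ give the same $I$.**

Suppose $H$ compresses on one side only, say in $W$. Then $V$ is a product. The surface $\partial_-V$ is compressible, so it is thin and not part of $\partial M$. Absorption across it is the unique reduction at $H$.

Now suppose $H$ compresses on both sides, so there is no absorption at $H$. The subcomplexes $\Gamma_V$ and $\Gamma_W$ of disks on the two sides are connected by (C4). The open sets $\Gamma\setminus\Gamma_W$ and $\Gamma\setminus\Gamma_V$ deformation retract to them and cover $\Gamma$. By Mayer–Vietoris, their intersection is nonempty and connected. This intersection is the union of the open simplices having vertices on both sides.

Disks in $V$ and $W$ are determined up to isotopy by their boundaries. It follows that proper weak reductions at $H$ exist, and that any two are joined, through proper ones, by isotopies and by adding or removing one disk at a time.

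By symmetry, it remains to compare the results $G_1$ and $G_2$ of proper weak reductions along $(A,B)$ and $(A\cup D,B)$. Let $H_0$ be the component of $H/A$ containing $\partial D$, and let $B_0$ consist of the disks of $B$ with boundary on $H_0$. Weakly reduce $G_1$ at $H_0$ along $(D,B_0)$. This replaces $H_0$ by
$$H_0/D\ \text{(thick)},\qquad H_0/(D\cup B_0)\ \text{(thin)},\qquad H_0/B_0\ \text{(thick)}.$$
Each component of $H_0/B_0$ is parallel to a component of the thin surface $H/(A\cup B)$. Absorb these. What remains in place of $H$ is
$$H/(A\cup D),\qquad H/(A\cup D\cup B),\qquad H/B,$$
which is $G_2$. At every stage $H$ has been replaced by surfaces of smaller genus. So $(*)$ gives $I(G_1)=I(G_2)$.

**Step 2: reductions elsewhere give the same $I$.**

Let $G\to G_1$ be a reduction at $H$, and let $G\to G_2$ be a reduction at a different thick surface $H'$. If both are absorptions across the same thin surface, then $H$ and $H'$ are parallel across it, and $G_1$ is isotopic to $G_2$.

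Otherwise the two reductions remove disjoint sets of surfaces. The disks or product region needed for each survive the other, and performing both, in either order, gives the same generalized splitting. It has lower complexity than $G$, so $(*)$ gives $I(G_1)=I(G_2)$. ∎

**Proof of Theorem 2.** By Proposition 11 and Lemma 8, $I$ is a single class and is unchanged by all operations on small generalized splittings.

Regard a splitting $H$ of genus at most $g$ as a generalized splitting with one block. Some descendant has a reading $(H_1,H_2)$, and $H$ is a stabilization of $H_1\circ H_2$. Stabilizing $H_1$ expresses $H$ as the amalgamation of a pair.

Now let $H=H_1\circ H_2$ be any such expression. Weakly reduce $H$ along the disks dual to the 1-handles of the two compression bodies adjacent to $F$. Then absorb the product blocks that appear along $\partial M$. The result has thick surfaces $H_1,H_2$ and thin surface $F$. So $I(H)$ is the class of $(H_1,H_2)$.

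Thus pairs with isotopic amalgamations of genus at most $g$ are $g$-equivalent. If the amalgamations only have a common stabilization of genus at most $g$, first apply (S) to make them isotopic. The converse holds because (B) preserves the amalgamation and (S) stabilizes it. ∎

**Proof of Theorem 1.** For (a) and (b), lower $g$ to the genus of $H_1\circ H_2$; condition (1) still holds. No move can be applied to $(H_1,H_2)$ without exceeding genus $g$, so this pair is alone in its $g$-equivalence class.

If $H_1\circ H_2$ were stabilized, Theorem 2 would put a pair of genus $g-1$ in this class. This proves (a). In (b), coorient $K_1\circ K_2$ to agree with $H_1\circ H_2$. Then $(K_1,K_2)$ lies in the class, and so equals $(H_1,H_2)$.

For (c), write $H=H_1\circ H_2$, and undo boundary stabilizations of the $H_i$ along $F$ for as long as possible. This gives $H=K_1\circ J\circ K_2$, with $J$ a splitting of $F\times I$. All three factors are unstabilized because $H$ is. By (C4), $J$ is trivial or of type II. ∎

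## 6. The lower bound on stabilizations

Theorem 2 also gives a lower bound on stable genus. Write $g(M_i)$ for the Heegaard genus of $M_i$.

**Corollary 12.** *Let $M=M_1\cup_FM_2$, with $F$ $g$-complicated and $g\ge g(M_1)+g(M_2)$. If two pairs coorient $F$ oppositely, then every common stabilization of their amalgamations has genus at least $g(M_1)+g(M_2)$.*

*Proof.* Suppose there is a common stabilization of genus $g'\le g$. By Theorem 2 the pairs are $g'$-equivalent. Only move (B) reverses the coorientation of $F$, and it takes place in genus $g(K_1)+g(K_2)\ge g(M_1)+g(M_2)$. ∎

For example, suppose $\partial M_i=F$ has genus $h$ and $g(M_i)=h+1$. Then $M$ has a splitting of genus $h+2$ that needs at least $h$ stabilizations before an isotopy can exchange its sides. This is the counterexample to the Stabilization Conjecture in [B3, Theorem 10.2]. Other counterexamples are given in [B3, HTT, Jo2].
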